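\documentclass[reprint,nofootinbib,amsmath,amssymb,aps,prd]{revtex4-1}
\usepackage{hyperref}
\newcommand{\cEEC}{\operatorname{cEEC}}
\newcommand{\Li}{\operatorname{Li}_2}
\newcommand{\Cl}{\operatorname{Cl}_2}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\hs}{\hat s}
\newcommand{\ab}[1]{\langle #1\rangle}

\begin{document}

\title{Celestial energy-energy correlation at arbitrary collinear spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The celestial energy-energy correlator (cEEC) is a four-point function of two energy detectors and two beams with boost weights $J_1$ and $J_2$. Closed forms have been available only for $J_1=J_2$. We compute the cEEC at the first nontrivial order for all complex $J_1$ and $J_2$. In $\mathcal N=8$ supergravity and $\mathcal N=4$ super Yang-Mills theory the results are compact and involve a one-parameter deformation of the Bloch-Wigner dilogarithm. For Einstein gravity, pure Yang-Mills theory, and a wide class of other theories we give a finite residue formula. In all four named theories the cEEC is meromorphic in $J_1-J_2$, with at most simple poles at the nonzero even integers, and is elementary at the odd integers. The divergence previously found in gauge theory is a delta function supported at $J_1=J_2$. Finally, we determine how tree-level type II string theory lifts the null line of the gravitational cEEC. The first nonzero term is of order $\alpha'^6$ and is a single conformal block restricted to that line.
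\end{abstract}

\maketitle

\section{Introduction}

In 1959, Regge showed that partial waves can be continued to complex angular momentum, where their poles control the asymptotics of the amplitude~\cite{Regge}. Analyticity in spin has since become a central tool in conformal field theory~\cite{CaronHuot,KSD}. Continuous boost weights are equally natural in flat space, where they label the conformal primary states of celestial holography~\cite{PSS,PS}.

Energy correlators~\cite{Basham,HM} bring these ideas to infrared safe cross sections (see~\cite{MoultZhu} for a review). For two colliding beams, Chen, Ruan, and Zhu introduced the full-range energy-energy correlator (EEC) and expanded it in celestial blocks~\cite{CRZ}. These blocks carry a continuous label, the collinear spin, and the coefficients found in pure Yang-Mills theory are analytic in it. Gravitational energy correlators were developed in Refs.~\cite{GP,HKM,CKSZ}, the last of which includes the leading string corrections.

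Ruan, Zheng, and Zhu then placed the beams in boost eigenstates of weights $J_1$ and $J_2$. The resulting celestial energy-energy correlator (cEEC) is a conformal four-point function on the sphere~\cite{RZZ}. They computed it for $J_1=J_2$ in $\mathcal N=8$ supergravity (SUGRA), Einstein gravity, $\mathcal N=4$ super Yang-Mills (SYM) theory, and pure Yang-Mills theory. Three questions were left open. The first is the dependence on the collinear spin $J_1-J_2$, without which the transform to boost eigenstates cannot be inverted. The second is the meaning of a divergence in gauge theory, which was attributed to a renormalization of the beam operators. The third is the first correction on the near-side coplanar line, where the gravitational cEEC vanishes.

In this paper, we compute the leading-order cEEC for all complex $J_1$ and $J_2$. The method is a parametrization of three-body phase space in which the unobserved particle moves along a straight ray of the celestial plane. It yields compact expressions in the two supersymmetric theories and a finite formula in general. It also shows that the gauge theory divergence is a contact term in spin, and that the correlator has a finite limit as $J_1\to J_2$. We then obtain in closed form the first string correction on the null line. All derivations are analytic, and the longer steps are given in the Appendixes.

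\section{Definition of cEEC at general spin}

We use the conventions of Ref.~\cite{RZZ}. Two identical unpolarized beams with momenta $P_1$ and $P_2$ collide at $s=q^2$, and energy is measured along $n_a$ and $n_b$. The energy-weighted cross section is
\begin{equation}
\frac{d^2\sigma}{d\Omega_a d\Omega_b}=\frac{F(u,v,t)}{4(n_a\cdot n_b)^3},\qquad t=\frac{P_1\cdot n_a}{P_2\cdot n_a},
\end{equation}
with cross ratios
\begin{equation}
\begin{aligned}
u&=\frac{(P_2\cdot n_a)(P_1\cdot n_b)}{(P_1\cdot n_a)(P_2\cdot n_b)}=z\bar z,\\
v&=\frac{(n_a\cdot n_b)(P_1\cdot P_2)}{(P_1\cdot n_a)(P_2\cdot n_b)}=(1-z)(1-\bar z).
\end{aligned}
\end{equation}
Placing the beams at $0,\infty$ and the detectors at $1,z$, the cEEC is
\begin{align}
\cEEC^{(J_1,J_2)}&=\left(\frac4{q^2}\right)^{\frac{J_1+J_2}2}\frac{(1+u)^3}{4v^3}\,G_\gamma,\label{eq:ceec}\\
G_\gamma&=\int_0^\infty\frac{dt}t\,t^{-\gamma}F,\qquad \gamma=\frac{J_1-J_2}2 .\label{eq:G}
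\end{align}
We omit the overall power of $4/q^2$ from now on. We write $z=re^{i\psi}$ and $y=r\sin\psi$, and take $0<\psi<\pi$ unless stated otherwise.

At generic $z$ the first contribution is the tree process $1+2\to a+b+c$. In the center of mass frame, let $x_i=2E_i/q$ and
\begin{equation}
\zeta=\frac{n_a\cdot n_b}2=\frac{vt}{(1+t)(1+ut)} .
\end{equation}
Three-body phase space gives
\begin{multline}
F=\frac{2s\,\zeta^3}{(4\pi)^5}\int_0^1 dx_a dx_b\,x_a^2x_b^2\,|\mathcal A|^2\\
\times\delta(1-x_a-x_b+\zeta x_ax_b),\label{eq:PS}
\end{multline}
where $|\mathcal A|^2$ is averaged over initial states and summed over the species of $a$, $b$, and $c$.

Let $\hs_{ij}=2|p_i\cdot p_j|/s$, so that $\hs_{ab}=\zeta x_ax_b$, and let $X=1+tz$. We trade $x_b$ for a variable $\lambda$ through $1-\zeta x_b=1/[(1+t)\lambda]$. Then Eq.~\eqref{eq:PS} becomes
\begin{equation}
\begin{gathered}
F=\int_{\lambda_-}^{\lambda_+}\frac{d\lambda}\lambda\,\mathcal R,\qquad
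\mathcal R=\frac{2s\,\hs_{ab}^2}{(4\pi)^5}|\mathcal A|^2,\\
\lambda_-=\frac1{1+t},\qquad \lambda_+=\frac{1+ut}{X\bar X}.
\end{gathered}\label{eq:F}
\end{equation}
We have $\hs_{1a}=t\hs_{2a}=tx_a/(1+t)$ and $\hs_{1b}=ut\hs_{2b}=utx_b/(1+ut)$, and momentum conservation fixes the other invariants. All ten take the factorized form
\begin{equation}
\hs_{ij}=\frac{e_ie_j}{tv}\,|\xi_i-\xi_j|^2,\label{eq:sij}
\end{equation}
with
\begin{equation}
\begin{array}{c|ccccc}
i&1&2&a&b&c\\\hline
\xi_i&z&1&\infty&0&\lambda X\\
e_i&\ t\ &\ 1\ &\ 1+ut-\lambda X\bar X\ &\ 1+t-1/\lambda\ &\ 1/\lambda
\end{array}
\end{equation}
and with $|\xi_a-\xi_j|^2$ replaced by $1$. In this conformal frame particle $c$ moves along a ray whose direction is set by the rapidity. Every invariant is a Laurent polynomial in $\lambda$ and $t$.

Exchanging $1\leftrightarrow2$ together with $a\leftrightarrow b$ preserves $u$ and $v$, so
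\begin{equation}
F(t)=F\bigl(1/(ut)\bigr).\label{eq:sym}
\end{equation}
Hence $r^{-\gamma}G_\gamma$ is even in $\gamma$.

We show in Appendix~\ref{app:general} that $F$ is meromorphic at $t=0$ and $t=\infty$, with Laurent series $\sum f_nt^n$ and $\sum g_nt^n$. We define $G_\gamma$ for all $\gamma$ in the standard way, by splitting Eq.~\eqref{eq:G} at any $t_0>0$ and continuing each half analytically. The result is independent of $t_0$ and equals Eq.~\eqref{eq:G} wherever that integral converges. Its only singularities are simple poles at integers,
\begin{equation}
\operatorname*{Res}_{\gamma=n}G_\gamma=g_n-f_n .\label{eq:res}
\end{equation}
Equation~\eqref{eq:sym} gives $f_0=g_0$. Poles can therefore occur only at $J_1-J_2=\pm2,\pm4,\dots$, in gauge theory as well as in gravity.

\section{Explicit expressions and general properties}

The five-point trees~\cite{PT,BGK,EH} give, for incoming gravitons and gluons respectively,
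\begin{align}
|\mathcal A|^2_{\rm SUGRA}&=8\kappa^6s^2\,\frac{\hs_{1a}\hs_{2a}\hs_{1b}\hs_{2b}\sin^2\psi}{\prod_{i<j}\hs_{ij}},\label{eq:Asugra}\\
|\mathcal A|^2_{\rm SYM}&=\frac{4g^6N_c^3}{(N_c^2-1)s}\sum\frac1{\hs_{ij}\hs_{jk}\hs_{kl}\hs_{lm}\hs_{mi}}.\label{eq:Asym}
\end{align}
Here $\kappa^2=8\pi G_N$, and the sum runs over the twelve cyclic orderings up to reflection. Einstein gravity and pure Yang-Mills theory follow by multiplying these expressions by $W_8$ and $W_4$, respectively, where
\begin{equation}
W_n=\frac14\sum_{i<j}\hs_{ij}^{\,n}.\label{eq:W}
\end{equation}
We set $c_0=(\kappa q)^6/(4\pi)^5$ and $c_1=g^6N_c^3/[(4\pi)^5(N_c^2-1)]$.

The integrals are carried out in Appendix~\ref{app:integrals}. In $\mathcal N=8$ SUGRA the result for every complex $\gamma$ is
\begin{multline}
\cEEC_{\rm SUGRA}=c_0\frac{(1+u)^3}{uy}\,\frac{\pi r^\gamma}{\sin\pi\gamma}\\
\times\bigl[2\gamma D_\gamma(z)+E(z)\sin\gamma\psi\bigr],\label{eq:sugra}
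\end{multline}
where
\begin{align}
E(z)&=\ln\frac vr+\frac{2y\psi+(1-u)\ln r}v,\\
D_\gamma(z)&=\frac12\int_0^\psi d\phi\,\cos(\gamma\phi)\,\Lambda(\phi),\label{eq:D}\\
\Lambda(\phi)&=\ln\left[1+\frac{2r\sin^2\psi}{v(\cos\phi-\cos\psi)}\right].
\end{align}
To identify $D_\gamma$, introduce the point
\begin{equation}
p=z\,\frac{1-\bar z}{1-z}=re^{i\delta}.
\end{equation}
Then $\Lambda=\ln[(\cos\phi-\cos\delta)/(\cos\phi-\cos\psi)]$, and its Fourier series gives
\begin{equation}
D_\gamma=\sum_{n\ge1}\sum_\pm\frac{\cos n\psi-\cos n\delta}{2n(n\pm\gamma)}\,\sin[(n\pm\gamma)\psi].\label{eq:series}
\end{equation}
After partial fractions in $n$, this consists of logarithms, digamma functions, and ${}_2F_1(1,1\pm\gamma;2\pm\gamma;x)$ at $x=z/\bar z$, $z/p$, $z/\bar p$ and their conjugates.

At $\gamma=0$, Eq.~\eqref{eq:series} is Kummer's formula~\cite{Zagier} for the Bloch-Wigner function, which obeys $2D_0=-2\im\Li(1-z)-\psi\ln v$. Equation~\eqref{eq:sugra} then reduces to $c_0(1+u)^3(2D_0+\psi E)/(uy)$. This is Eq.~(17) of Ref.~\cite{RZZ}, including its normalization.

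The next integer spin is simpler. For $J_1-J_2=1$, the substitution $x=\sin(\phi/2)$ evaluates Eq.~\eqref{eq:D} and gives
\begin{multline}
\cEEC_{\rm SUGRA}\big|_{\gamma=\frac12}=\frac{\pi c_0(1+u)^3}{2u\sqrt r\cos\frac\psi2}\biggl[2\ln\cos\frac\psi2\\
+\frac{1+r}{\sqrt v}\ln\frac{1+r+\sqrt v}{1+r-\sqrt v}+\frac{2y\psi+(1-u)\ln r}v\biggr].
\end{multline}

A second form of Eq.~\eqref{eq:sugra}, also derived in Appendix~\ref{app:integrals}, is
\begin{multline}
\cEEC_{\rm SUGRA}=4c_0\frac{(1+u)^3}{uv}\frac{\pi r^\gamma}{\sin\pi\gamma}\biggl[\psi\sin\gamma\psi\\
+\frac v{4r\sin^2\psi}\int_0^\psi d\phi\,N(\phi)\Lambda'(\phi)\biggr],\label{eq:pos}
\end{multline}
with $N=\sin\phi\sin\gamma\psi-\sin\psi\sin\gamma\phi$. For $\nu>0$ the function $\sinh(\nu\phi)/\sin\phi$ increases on $(0,\pi)$, and $\Lambda'>0$. It follows that $r^{-\gamma}\cEEC_{\rm SUGRA}$ is strictly positive on the whole principal series $\gamma=i\nu$. Positivity of energy flow alone gives this only for real $|\gamma|<1$.

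We now turn to the kinematic limits, at fixed $\gamma$ away from the poles and with $c_0$ suppressed. In the Regge limit, $D_\gamma=-y\cos(\gamma\psi)\ln r+O(r)$ and $E=2r\cos\psi\ln r+O(r)$. Thus
\begin{multline}
\cEEC_{\rm SUGRA}\xrightarrow{r\to0}\frac{2\pi\,r^{\gamma-2}\ln r}{\sin\pi\gamma}\\
\times(\cot\psi\sin\gamma\psi-\gamma\cos\gamma\psi).\label{eq:regge}
\end{multline}
In the away-side coplanar limit $D_\gamma\to0$, and the spin survives only in a power of $r$,
\begin{multline}
\cEEC_{\rm SUGRA}\xrightarrow{\psi\to\pi}\frac{2\pi(1+r^2)^3\,r^{\gamma-3}}{\pi-\psi}\\
\times\left[\ln(1+r)-\frac{r\ln r}{1+r}\right].\label{eq:away}
\end{multline}
For small $\psi$ we have $N\simeq\gamma(1-\gamma^2)\phi\psi(\psi^2-\phi^2)/6$. In the collinear limit $z=1+\tilde re^{i\tilde\psi}$, the second term of Eq.~\eqref{eq:pos} is then of relative order $v$, so
\begin{equation}
\cEEC_{\rm SUGRA}\xrightarrow{\tilde r\to0}32\sin^2\tilde\psi\,\frac{\pi\gamma}{\sin\pi\gamma}.\label{eq:coll}
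\end{equation}
At $\gamma=0$, Eqs.~\eqref{eq:regge}--\eqref{eq:coll} agree with Ref.~\cite{RZZ}. At fixed $r\ne1$, the same expansion of $N$ gives
\begin{multline}
\cEEC_{\rm SUGRA}\xrightarrow{\psi\to0}\frac{4\psi^2(1+r^2)^3r^{\gamma-2}}{(1-r)^2}\frac{\pi\gamma}{\sin\pi\gamma}\\
\times\left[1+\frac{1-\gamma^2}3\left(\frac{(r+1)\ln r}{2(r-1)}-1\right)\right].\label{eq:near}
\end{multline}
The null line $\psi=0$ is therefore present at every spin.

In $\mathcal N=4$ SYM theory one more function appears,
\begin{multline}
T_\gamma(z)=\int_0^{\ln r}\!dx\,\frac{\sinh x\sin\gamma\psi-\sin\psi\sinh\gamma x}{\cosh x-\cos\psi}\\
-\int_0^\psi d\phi\,(\sin\gamma\phi+\sin\gamma\psi)\cot\frac{\phi+\psi}2 .\label{eq:T}
\end{multline}
In the variables $e^x$ and $e^{i\phi}$ these are incomplete beta integrals, of the same type as $D_\gamma$. The result is
\begin{multline}
\cEEC_{\rm SYM}=2c_1\frac{(1+u)^3}{uvy}\frac{\pi r^\gamma}{\sin\pi\gamma}\\
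\times\Bigl\{2\gamma(1+u)D_\gamma+2(1+u+v)T_\gamma\\
+\bigl[(1+u)\ln v-2u\ln r\bigr]\sin\gamma\psi\Bigr\}.\label{eq:symres}
\end{multline}

Equation~\eqref{eq:symres} is finite at $\gamma=0$, although the integral in Eq.~\eqref{eq:G} diverges there. To see why, let $t\to0$ at fixed $x=\hs_{bc}$. Then $\hs_{1a}$, $\hs_{1b}$, $\hs_{ab}$, and $\hs_{2c}$ all vanish like $t$. Beam 1 splits into $a$ and $b$, while beam 2 is deflected through a small angle by gluon exchange. In Appendix~\ref{app:integrals} we show that $F$ tends to
\begin{equation}
F_\infty=16c_1\frac{v^2(1+u+v)}u\int_0^1\frac{dx\;w(x)}{|1-x+xz|^2},\label{eq:Finf}
\end{equation}
with $w=1$ in SYM theory and $w=(1-x+x^2)^2$ in pure Yang-Mills theory. By Eq.~\eqref{eq:sym}, the limit $t\to\infty$ is the same. For $|\mathrm{Re}\,\gamma|<1$, $G_\gamma$ is then the convergent transform of $F-F_\infty$, and the cutoff used in Ref.~\cite{RZZ} gives
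\begin{equation}
\int_{e^{-Y_0}}^{e^{Y_0}}\frac{dt}t\,t^{-\gamma}F=2F_\infty\frac{\sinh\gamma Y_0}\gamma+G_\gamma+o(1).\label{eq:cut}
\end{equation}
At $\gamma=0$ the first term reproduces the divergences in Eqs.~(24) and (A5) of that paper, and Eq.~\eqref{eq:symres} reproduces its regular term (A4).

On the principal series no prescription is needed, because Eq.~\eqref{eq:G} is the Fourier transform of a bounded function:
\begin{equation}
\int_0^\infty\frac{dt}t\,t^{-i\nu}F=2\pi F_\infty\,\delta(\nu)+G_{i\nu}.
\end{equation}
The divergence at $J_1=J_2$ is thus $\delta(0)$, and its support is a condition on the pair of beams. Rescaling each beam operator by $1+O(g^2)$ could not remove it, since there is no lower-order term at generic $z$. Away from $\nu=0$ there is nothing to remove at this order.

The nonsupersymmetric theories are covered by a general formula. Suppose that $|\mathcal A|^2\prod_{i<j}s_{ij}$ is a polynomial in the $s_{ij}$, and that $|\mathcal A|^2$ grows at most like $1/E_a^2$ or $1/E_b^2$ when a detected particle becomes soft. All four theories satisfy these conditions. Partial fractions in $\lambda$ then give
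\begin{equation}
F=R_0(t)+\sum_{\mu=u,z,\bar z}R_\mu(t)L_\mu,\qquad L_\mu=\ln\frac{1+\mu t}{1+t}.\label{eq:Fgen}
\end{equation}
The rational functions $R$ are given in Eq.~\eqref{eq:R}. Define $\tilde R(x)=x^{\gamma-1}R(-1/x)$. Its nonzero poles lie in $\mathcal B=\{1,u,z,\bar z,p,\bar p\}$, and we write $\tilde R^{\rm reg}$ for $\tilde R$ minus its principal parts at those poles. We prove in Appendix~\ref{app:general} that
\begin{equation}
G_\gamma=\frac\pi{\sin\pi\gamma}\biggl[\sum_{\mu}\int_1^\mu\!dx\,\tilde R_\mu^{\rm reg}-\sum_{\beta\in\mathcal B}\operatorname*{Res}_{x=\beta}\tilde R_0\biggr].\label{eq:master}
\end{equation}
The paths are straight and the branches are principal. The formula holds for $r\neq1$ and extends to $r=1$ by continuity.

The only nonelementary ingredient of Eq.~\eqref{eq:master} is the incomplete beta integral
\begin{equation}
K_\gamma(\mu,\beta)=\int_1^\mu dx\,\frac{x^\gamma-\beta^\gamma}{x-\beta},
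\end{equation}
together with its $\beta$ derivatives. For rational $\gamma$, a power substitution makes its integrand rational. The cEEC of every theory in this class is therefore elementary whenever $J_1-J_2$ is rational and not an even integer. The dilogarithms at $J_1=J_2$ arise because the pole of $1/\sin\pi\gamma$ selects a $\gamma$ derivative of the bracket. For Einstein gravity and pure Yang-Mills theory we leave the partial fractions unexpanded.

\section{Lifting the null line}

The zero in Eq.~\eqref{eq:near} comes from the vanishing of the five-graviton tree in coplanar kinematics~\cite{MSV1}. At the level of amplitudes, this zero is known to be lifted by string corrections~\cite{MSV2} and at one loop~\cite{BiZhang}. We now compute the cEEC on the line $z=\bar z=r\neq1$ in tree-level type II string theory on $T^6$. We expand in $q/M$, where $M^2=4/\alpha'$ is the first massive level.

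We use two results of Elvang and Kiermaier~\cite{EK}. First, the five-point amplitudes fall into four sectors, according to whether the left and right movers are maximally helicity violating (MHV) or anti-MHV. The two mixed sectors vanish in supergravity. Second, the first correction is of order $M^{-6}$. In units of $-2\zeta_3\kappa^{n-2}/M^6$, it gives
\begin{equation}
\begin{aligned}
\mathcal A_4(1^+2^+3^-4^-)&=[12]^4\ab{34}^4,\\
\mathcal A_5(1^+2^+3^-4^-\varphi)&=-3\,[12]^4\ab{34}^4,
\end{aligned}\label{eq:EK}
\end{equation}
where $\varphi$ is the complex axion-dilaton. These are Eqs.~(2.10), (3.1), and (3.2) of Ref.~\cite{EK}, whose $\alpha'$ is our $1/M^2$.

In each sector, supersymmetry fixes the superamplitude to be one function $f$ times eight Grassmann factors. Each factor is $\sum_{i<j}\ab{ij}\eta_i\eta_j$ or its conjugate. For a fixed initial state, the sum of its squared coefficients over final states is $s_{12}$, $\sum_j|s_{1j}|$, $\sum_j|s_{2j}|$, or $\sum_{j<k}s_{jk}$, with $j,k$ outgoing. All four equal $s$, so
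\begin{equation}
|\mathcal A|^2=s^8\sum_{\rm sectors}|f|^2 .
\end{equation}

Equation~\eqref{eq:EK} gives $|f|=3$ in the two mixed sectors. In the MHV and anti-MHV sectors $f$ is a nontrivial function, but in coplanar kinematics it also has $|f|=3$, as shown in Appendix~\ref{app:R4}. Every interference term with the supergravity amplitude vanishes there. The leading term on the null line is therefore constant on phase space,
\begin{equation}
|\mathcal A|^2=144\,\zeta_3^2\,\kappa^6s^8/M^{12}.
\end{equation}
Equation~\eqref{eq:PS} is now an Euler integral, which gives
\begin{equation}
F=\frac{48}5\,c_0\,\zeta_3^2\left(\frac qM\right)^{12}\zeta^3\,{}_2F_1(3,3;6;\zeta).
\end{equation}

We expand in powers of $\zeta$ and use
\begin{multline}
\int_0^\infty\frac{dt}t\,t^{-\gamma}\zeta^n=v^nB(n-\gamma,n+\gamma)\\
\times{}_2F_1(n,n-\gamma;2n;1-u).
\end{multline}
The transform of $\zeta^3{}_2F_1(3,3;6;\zeta)$ is then $v^3B(3-\gamma,3+\gamma)$ times
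\begin{multline}
\sum_{m\ge0}\frac{(3)_m^2(3-\gamma)_m(3+\gamma)_m}{m!\,(6)_m(6)_{2m}}\,v^m\\
\times{}_2F_1(3+m,3-\gamma+m;6+2m;1-u).
\end{multline}
By the Burchnall-Chaundy identity, Eq.~(15.16.3) of Ref.~\cite{DLMF}, this sum equals ${}_2F_1(3,3-\gamma;6;1-z)\,{}_2F_1(3,3-\gamma;6;1-\bar z)$. The identity holds near $z=1$, and the result extends by analyticity. It is the familiar factorization of a two-dimensional scalar block~\cite{DO}. We arrive at
\begin{multline}
\cEEC_{\rm string}\big|_{z=\bar z=r}=\frac{c_0\zeta_3^2}{50}\left(\frac qM\right)^{12}\Gamma(3-\gamma)\Gamma(3+\gamma)\\
\times(1+r^2)^3\bigl[{}_2F_1(3,3-\gamma;6;1-r)\bigr]^2,\label{eq:string}
\end{multline}
up to higher powers of $q/M$.

On the null line, $G_\gamma$ is thus proportional to the single celestial block of Ref.~\cite{CRZ} with dimension $6$ and transverse spin $0$. Half of it comes from processes that violate $SU(8)$. Because the $R^4$ coupling enters squared, positivity along this line holds automatically at this order and does not constrain the sign of that coupling. Equation~\eqref{eq:string} is the first nonzero term at order $\kappa^6$. We have not computed the terms of order $\kappa^8$.

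\section{Outlook}

We have obtained the leading-order cEEC for arbitrary complex beam weights, determined its analytic structure in collinear spin, and found the first string correction on the gravitational null line. Several problems remain. First, the contact term $\delta(\nu)$ comes from forward gluon exchange, so one may expect BFKL evolution to replace it by singularities at nonzero $\gamma$. Second, Eqs.~\eqref{eq:sugra} and \eqref{eq:symres} contain the leading-order block coefficients of every twist, and these could be extracted by the inversion methods of Ref.~\cite{CRZ}. Third, the null line is a natural place to begin at order $\kappa^8$, because the tree amplitude that multiplies the virtual correction vanishes there.

\section*{Data Availability}
No data or code were created or used in this work.

\onecolumngrid
\appendix

\section{Celestial EEC for general theories}\label{app:general}

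Here we derive Eqs.~\eqref{eq:Fgen} and \eqref{eq:master}. Equation~\eqref{eq:sij} gives
\begin{equation}
\hs_{ab}=\frac{e_ae_b}{tv},\qquad
\prod_{i<j}\hs_{ij}=\frac{u\,e_a^4e_b^4\,X\bar X\,|\lambda X-1|^2|\lambda X-z|^2}{v^9t^6\lambda^2}.\label{eq:prod}
\end{equation}
The soft condition says that $\mathcal R$ has no pole at $e_a=0$ or $e_b=0$. Its only poles at finite nonzero $\lambda$ are thus simple poles at $1/X$, $z/X$, and their conjugates, and
\begin{equation}
\frac{\mathcal R}\lambda=\partial_\lambda Q+\frac{\rho_0}\lambda+\left[\frac{\rho_1}{\lambda-\bar z/\bar X}+\frac{\rho_2}{\lambda-1/\bar X}+(z\leftrightarrow\bar z)\right],
\end{equation}
where $Q$ is a Laurent polynomial in $\lambda$. The residues $\rho_k$ and the coefficients of $Q$ are rational in $t$. Two poles can collide only at $t=0$, at $X-z\bar X=(1-z)(1+tp)=0$, or at the conjugate point. All other denominators, including those of $Q(\lambda_\pm)$, are powers of $t$, $X$, $\bar X$, $1+t$, and $1+ut$. The finite nonzero poles are therefore at $t=-1/\beta$ with $\beta\in\mathcal B$.

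The endpoints in Eq.~\eqref{eq:F} give
\begin{equation}
\int_{\lambda_-}^{\lambda_+}\frac{d\lambda}\lambda=L_u-L_z-L_{\bar z},\qquad
\int_{\lambda_-}^{\lambda_+}\frac{d\lambda}{\lambda-\bar z/\bar X}=-L_z,\qquad
\int_{\lambda_-}^{\lambda_+}\frac{d\lambda}{\lambda-1/\bar X}=\ln z-L_z .\label{eq:logs}
\end{equation}
The logarithms are principal because $0<\arg X<\psi<\pi$. This proves Eq.~\eqref{eq:Fgen}, with
\begin{equation}
R_u=\rho_0,\qquad R_z=-\rho_0-\rho_1-\rho_2,\qquad R_{\bar z}=\bar R_z,\qquad
R_0=Q(\lambda_+)-Q(\lambda_-)+\rho_2\ln z+\bar\rho_2\ln\bar z,\label{eq:R}
\end{equation}
where a bar denotes $z\leftrightarrow\bar z$. Each $L_\mu$ is holomorphic at $t=0$ and $t=\infty$, so $F$ is meromorphic at both points.

For $r\ne1$ no point of $\mathcal B$ lies on the negative axis, and Eq.~\eqref{eq:Fgen} can be transformed term by term. Let $\mathcal M$ denote the continued transform in Eq.~\eqref{eq:G}. Euler's integral and the identity $L_\mu=\int_1^\mu dx\,t/(1+xt)$ give
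\begin{equation}
\begin{aligned}
\mathcal M[t^n]&=0,&\mathcal M\Bigl[\frac1{1+\beta t}\Bigr]&=-\frac{\pi\beta^\gamma}{\sin\pi\gamma},\\
\mathcal M[t^nL_\mu]&=\frac{(-1)^n\pi}{\sin\pi\gamma}\int_1^\mu dx\,x^{\gamma-n-1},\qquad&
\mathcal M\Bigl[\frac{L_\mu}{1+\beta t}\Bigr]&=\frac{\pi K_\gamma(\mu,\beta)}{\sin\pi\gamma}.
\end{aligned}
\end{equation}
These are Eq.~\eqref{eq:master} for $R=t^n$, where $\tilde R=(-1)^nx^{\gamma-n-1}$, and for $R=1/(1+\beta t)$, where $\tilde R=x^\gamma/(x-\beta)$. Both sides of Eq.~\eqref{eq:master} are linear in $R$ and commute with $\partial_\beta$. Higher poles then follow from $(1+\beta t)^{-k-1}=\partial_\beta^k[\beta^k/(1+\beta t)]/k!$, which completes the proof.

As an example, we record the collinear limit in Einstein gravity. As $z\to1$ at fixed $t$, the SUGRA integrand becomes uniform in $x=x_b=1-x_a$, with rapidity weight $dt\,t^{-\gamma}/(1+t)^2$. In the same limit,
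\begin{equation}
4W_8\to\bigl[1+x^8+(1-x)^8\bigr]\left[1+\frac{1+t^8}{(1+t)^8}\right].
\end{equation}
Since $W_8$ is bounded, the limit can be taken under the integral for $|\mathrm{Re}\,\gamma|<1$. This gives
\begin{equation}
\cEEC_{\rm GRA}\xrightarrow{\tilde r\to0}\frac{88}9\,c_0\sin^2\tilde\psi\left[\frac{\pi\gamma}{\sin\pi\gamma}+B(9-\gamma,1+\gamma)+B(1-\gamma,9+\gamma)\right].
\end{equation}
At $\gamma=0$ the coefficient is $968/81$, in agreement with Eq.~(22) of Ref.~\cite{RZZ}.

\section{Rapidity integrals in the supersymmetric theories}\label{app:integrals}

We use the variables
\begin{equation}
\sigma=\ln(rt),\quad C=\cosh\sigma,\quad\ell=\ln r,\quad\theta=\arg X,\quad
\theta'=\frac{d\theta}{d\sigma}=\frac{ty}{X\bar X}=\frac{\sin\psi}{2(C+\cos\psi)},\quad S=\frac{\sinh\sigma}{C+\cos\psi}.
\end{equation}
The definition of $p$ gives $\cos\psi-\cos\delta=2r\sin^2\psi/v$ and $\sin\delta=(1-u)\sin\psi/v$. It follows that $1-\cos(\delta\pm\psi)=[1+u\pm(1-u)]\sin^2\psi/v$. We will need the elementary integrals
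\begin{equation}
\int_0^\psi\frac{\sinh\sigma\,d\phi}{C+\cos\phi}=2\theta-\psi,\qquad
\int_0^\psi\frac{\sin\delta\,d\phi}{\cos\phi-\cos\delta}=\ln\left|\frac{\sin\frac{\delta+\psi}2}{\sin\frac{\delta-\psi}2}\right|=-\ell .\label{eq:elem}
\end{equation}

Both theories reduce to integrals of eikonal factors,
\begin{equation}
m_{ij}=\frac yv\int_{\lambda_-}^{\lambda_+}\frac{d\lambda}\lambda\frac{\hs_{ij}}{\hs_{ic}\hs_{jc}}
=ty\int_{\lambda_-}^{\lambda_+}\frac{\lambda\,d\lambda\;|\xi_i-\xi_j|^2}{|\lambda X-\xi_i|^2|\lambda X-\xi_j|^2}.
\end{equation}
For SUGRA this follows from Eqs.~\eqref{eq:Asugra} and \eqref{eq:prod}. For SYM theory, each ordering in Eq.~\eqref{eq:Asym} is obtained by inserting $c$ into one of $(12ab)$, $(12ba)$, and $(1a2b)$. Their cyclic products are $\hs_{ab}^2$ times $u/v$, $1/v$, and $u/v^2$. Hence
\begin{equation}
\begin{gathered}
F_{\rm SUGRA}=16c_0\frac{v^2}u\,\theta'm_{12},\qquad F_{\rm SYM}=8c_1\frac{v^2}{uy}\,m,\\
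m=(1+u)(m_{12}+m_{ab})+(u+v)(m_{1a}+m_{2b})+(1+v)(m_{1b}+m_{2a}).
\end{gathered}\label{eq:Fm}
\end{equation}
Partial fractions and Eq.~\eqref{eq:logs} give
\begin{equation}
\begin{aligned}
m_{12}&=\im\frac{\ln z-L_z-tpL_{\bar z}}{1+tp}=\frac\psi2+\frac{(2\theta-\psi)\sinh\sigma-\ell\sin\delta}{2(C+\cos\delta)},\qquad&
m_{ab}&=\theta'\ln\frac{C+\cosh\ell}{C+\cos\psi},\\
m_{1a}&=\frac{\theta(1+S)}2+\theta'\ln\frac{1+t}{|X|},&
m_{2a}&=\frac{(\psi-\theta)(1-S)}2+\theta'\ln\frac{r(1+t)}{|X|}.
\end{aligned}
\end{equation}
The exchange $a\leftrightarrow b$ sends $t\to ut$ and $r\to1/r$ at fixed $X$, and so gives $m_{1b}$ and $m_{2b}$. With $m_*=\psi/2+(\theta-\psi/2)S$, we find
\begin{equation}
m=(1+u)(m_{12}-m_*)+2(1+u+v)(m_{ab}+m_*)+(1-u)\ell\,\theta' .\label{eq:m}
\end{equation}

The key step is that each of these functions is a superposition of simple poles in $C$:
\begin{align}
m_{12}&=\psi+\frac12\int_0^\psi\frac{d\phi\,\sin^2\phi}{(\cos\phi-\cos\delta)(C+\cos\phi)},\label{eq:sp1}\\
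m_*&=\psi+\frac12\int_0^\psi\frac{d\phi}{\cos\phi-\cos\psi}\left[\frac{\sin^2\phi}{C+\cos\phi}-\frac{\sin^2\psi}{C+\cos\psi}\right],\label{eq:sp2}\\
m_{ab}&=\frac{\sin\psi}2\int_{\cos\psi}^{\cosh\ell}\frac{dh}{h-\cos\psi}\left[\frac1{C+\cos\psi}-\frac1{C+h}\right].\label{eq:sp3}
\end{align}
To check Eq.~\eqref{eq:sp1}, write its integrand as
\[
-1+\frac1{C+\cos\delta}\left[\frac{\sin^2\delta}{\cos\phi-\cos\delta}+\frac{\sinh^2\sigma}{C+\cos\phi}\right]
\]
and use Eq.~\eqref{eq:elem}. The integrand of Eq.~\eqref{eq:sp2} equals $-1+S\sinh\sigma/(C+\cos\phi)$, and Eq.~\eqref{eq:sp3} is immediate.

For $|\mathrm{Re}\,\gamma|<1$, define $\widehat f$ by $\int_{-\infty}^\infty d\sigma\,e^{-\gamma\sigma}[f-f(\infty)]=\pi\widehat f/\sin\pi\gamma$. Then $G_\gamma=\pi r^\gamma\widehat F/\sin\pi\gamma$. The only transform we need is the standard one,
\begin{equation}
f=\frac1{C+\cos\phi}\quad\Longrightarrow\quad\widehat f=\frac{2\sin\gamma\phi}{\sin\phi},
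\end{equation}
which also holds for imaginary $\phi$. In particular $\widehat{\theta'}=\sin\gamma\psi$. All double integrals below converge absolutely in this strip. The resulting functions $\widehat F$ are entire in $\gamma$, so the formulas extend to the whole plane.

For SUGRA, multiplying Eq.~\eqref{eq:sp1} by $\theta'$ and taking partial fractions in $C$ gives
\begin{equation}
\widehat{\theta'm_{12}}=\psi\sin\gamma\psi+\frac12\int_0^\psi\frac{d\phi\,\sin\phi\;N(\phi)}{(\cos\phi-\cos\delta)(\cos\phi-\cos\psi)}
=\psi\sin\gamma\psi+\frac v{4r\sin^2\psi}\int_0^\psi d\phi\,N\Lambda' .
\end{equation}
This is Eq.~\eqref{eq:pos}. Since $N$ vanishes at both endpoints, we can integrate by parts:
\begin{equation}
\int_0^\psi d\phi\,N\Lambda'=2\gamma\sin\psi\,D_\gamma-\sin\gamma\psi\int_0^\psi d\phi\,\cos\phi\,\Lambda .
\end{equation}
A primitive of $\cos\phi\ln(\cos\phi-\cos\chi)$ is
\[
\sin\phi\,[\ln(\cos\phi-\cos\chi)-1]-\phi\cos\chi+\sin\chi\ln\left|\frac{\sin\frac{\chi+\phi}2}{\sin\frac{\chi-\phi}2}\right| .
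\]
Using it for $\chi=\delta$ and $\chi=\psi$, the last integral equals $\sin\psi\ln(r/v)+\psi(\cos\psi-\cos\delta)-\ell\sin\delta$. Collecting terms gives $\widehat{\theta'm_{12}}=v(2\gamma D_\gamma+E\sin\gamma\psi)/(4y)$, which is Eq.~\eqref{eq:sugra}.

For SYM theory, Eqs.~\eqref{eq:sp1} and \eqref{eq:sp2} give
\begin{equation}
\widehat m_{12}-\widehat m_*=\lim_{\epsilon\to0}\int_0^{\psi-\epsilon}\!d\phi\left[\frac{\sin\psi\sin\gamma\psi}{\cos\phi-\cos\psi}-\Lambda'\sin\gamma\phi\right]=2\gamma D_\gamma+\sin\gamma\psi\,\ln\frac vr .
\end{equation}
The first term integrates to $\sin\gamma\psi\ln(2\sin\psi/\epsilon)$. In the second we integrated by parts and used $\Lambda(\psi-\epsilon)\simeq\ln[2r\sin\psi/(v\epsilon)]$.

Next split Eq.~\eqref{eq:sp3} at $h=1$. The part with $h=\cosh x$ gives the first integral in Eq.~\eqref{eq:T}. The part with $h=\cos\phi$ combines with $\widehat m_*$ into
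\begin{equation}
\int_0^\psi d\phi\,\frac{(\sin\phi-\sin\psi)(\sin\gamma\phi+\sin\gamma\psi)}{\cos\phi-\cos\psi},
\end{equation}
which is the second term in Eq.~\eqref{eq:T}. Thus $\widehat m_{ab}+\widehat m_*=T_\gamma$, and Eq.~\eqref{eq:m} gives Eq.~\eqref{eq:symres}.

To compare with $J_1=J_2$, note that
\begin{equation}
\lim_{\gamma\to0}T_\gamma/\gamma=2D_0+\psi\ln(v/r)-2\Cl(2\psi)-4\psi\ln(2\sin\psi),\qquad \Cl(x)=\im\Li(e^{ix}).
\end{equation}
The two sides agree at $r=1$, and both have $\ell$ derivative $(\psi\sinh\ell-\ell\sin\psi)/(\cosh\ell-\cos\psi)$. The braces in Eq.~\eqref{eq:symres}, divided by $\gamma$, therefore tend to
\begin{equation}
-2(3+3u+2v)\im\Li(1-z)+2(3+2u+3v)\,\psi\ln r-4(1+u+v)\bigl[\Cl(2\psi)+\psi\ln(4y^2)\bigr].
\end{equation}
This reproduces Eq.~(A4) of Ref.~\cite{RZZ}.

Finally we derive Eq.~\eqref{eq:Finf}. As $t\to0$ at fixed $x=\hs_{bc}\in[0,1]$, we have $\lambda\to1$, $d\lambda\simeq tv\,dx$, and $|\lambda X-1|^2\simeq t^2v\,|1-x+xz|^2$. The integrands of $m_{12}$, $m_{2a}$, and $m_{2b}$ each tend to $y\,dx/|1-x+xz|^2$, and the other three tend to zero. The surviving weights in Eq.~\eqref{eq:Fm} add up to $2(1+u+v)$. In the same limit $W_4\to[1+x^4+(1-x)^4]/2=(1-x+x^2)^2$.

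\section{The coplanar $R^4$ amplitude}\label{app:R4}

The five-graviton amplitude at order $\alpha'^3$ is known~\cite{Stieberger}, and its planar limit was studied in Ref.~\cite{MSV2}. We claim no novelty for its coplanar value. We derive it here in the normalization of Eq.~\eqref{eq:EK}, using the three-line shift of Ref.~\cite{Risager}. All momenta are outgoing and are labeled $1,\dots,5$.

The function $f=\mathcal A_5(1^-2^-3^+4^+5^+)/\ab{12}^8$ is permutation symmetric. At this order, dimensional analysis and little group scaling give it degree $-5$ in angle brackets and degree $5$ in square brackets. Supersymmetry allows it to factorize only on an anti-MHV cubic vertex, so its only singularities are simple poles at $\ab{ij}=0$. Thus $f\prod_{i<j}\ab{ij}$ is a polynomial of degree $5$ in angle brackets. Let $\{i,j,k,l\}=\{2,3,4,5\}$ and $P=p_i+p_j$. Up to a common sign, factorization gives
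\begin{equation}
f\xrightarrow{\ab{ij}\to0}\frac{[ij]}{\ab{ij}}\frac{\ab{1P}^4}{\ab{1i}^2\ab{1j}^2}\times\frac{[kl]^4}{\ab{1P}^4},
\end{equation}
where the last factor is the four-point function from Eq.~\eqref{eq:EK}.

Now shift $|3\rangle\to|3\rangle+w[45]|1\rangle$, and cyclically in $3,4,5$. The six brackets $\ab{ij}$ with $i,j\ne1$ grow linearly in $w$, while the numerator of $f$ grows at most like $w^5$. Hence $f$ vanishes at infinity, and Cauchy's theorem gives
\begin{equation}
f=\sum_{2\le i<j\le5}\frac{[ij]\,[kl]^4}{\ab{ij}\ab{1i}^2\ab{1j}^2}.
\end{equation}

In coplanar kinematics the spinor phases can be chosen so that $[ij]=\ab{ij}$, which does not affect $|f|$. Take $|1\rangle=\sqrt{\omega_1}\,(0,1)$ and $|i\rangle=\sqrt{\omega_i}\,(1,\tau_i)$ for $i=2,\dots,5$, with real $\omega_i$ and $\tau_i$. Momentum conservation reads $\sum\omega_i=\sum\omega_i\tau_i=0$ and $\omega_1=-\sum\omega_i\tau_i^2$, with sums over $i=2,\dots,5$. Then
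\begin{equation}
f=\frac{\sum_{k<l}(\omega_k\omega_l)^3(\tau_k-\tau_l)^4}{\omega_1^2\,\omega_2\omega_3\omega_4\omega_5}.
\end{equation}
Fix $\omega_2,\dots,\omega_5$. The allowed $\tau_i$, modulo a common translation, form a two-dimensional vector space, on which the numerator and the denominator are quartic forms.

Consider the line $\tau_2=\tau_3=0$, and set $\omega_4\tau_4=-\omega_5\tau_5=h$ and $\Omega=\omega_4+\omega_5=-\omega_2-\omega_3$. Then $\omega_1=-h^2\Omega/(\omega_4\omega_5)$, and the numerator is
\begin{equation}
\frac{h^4\Omega}{\omega_4\omega_5}\left(\Omega^3+\omega_2^3+\omega_3^3\right)=\frac{3h^4\Omega^2\omega_2\omega_3}{\omega_4\omega_5}=3\,\omega_1^2\,\omega_2\omega_3\omega_4\omega_5 .
\end{equation}
By symmetry the same holds on all six lines $\tau_k=\tau_l$, which are distinct for generic $\omega_i$. A binary quartic that vanishes on six lines vanishes identically. Therefore $|f|=3$ throughout coplanar phase space. The anti-MHV sector follows by parity.

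\twocolumngrid
\end{document}
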